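\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{microtype}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\numberwithin{equation}{section}

\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\begin{document}

\title[Constant mean curvature disks and Fenchel's inequality]
{Constant mean curvature disks spanning a circle and Fenchel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Espinar and of Maximo and Nunes
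that an immersed constant mean curvature disk spanning a circle in $\R^3$
is a flat disk or a spherical cap. We interchange the two principal
curvatures and apply Fenchel's inequality to the boundary of the
resulting surface.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

H. Hopf \cite{Hopf} showed that every immersed sphere of constant mean
curvature in $\R^3$ is round. In 1984 R. Gulliver and R. Kusner
\cite[Problem~1.4]{Brothers} asked for a version with boundary, in which
the sphere is replaced by a disk spanning a circle. An account of this
and related questions can be found in the survey of R. L\'opez
\cite{LopezSurvey}.

Some assumption on the topology is needed, in view of the higher genus
examples of N. Kapouleas \cite{Kapouleas}. Partial answers were given by
F. Brito and R. Sa Earp \cite{BritoEarp} when the radius of the circle is
$1/|H|$, by L\'opez and S. Montiel \cite{LopezMontiel} under an area
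bound, and by L. Al\'{\i}as, L\'opez and B. Palmer \cite{ALP} for stable
disks. The full answer was obtained in September 2026 by J. M. Espinar
\cite{Espinar} and, independently, by D. Maximo and I. Nunes \cite{MN}.
In this note we give a simpler proof of their result.

\begin{maintheorem}\label{thm:A}
Let $M$ be a closed disk and let $x\colon M\to\R^3$ be an immersion,
smooth and of rank two up to the boundary, with constant mean curvature
$H$. Suppose that $x$ maps $\partial M$ diffeomorphically onto a round
circle. Then $x$ is an embedding. Its image is a planar disk when $H=0$
and a spherical cap when $H\ne0$.
\end{maintheorem}

Maximo and Nunes take a primitive of the force form, compute a signed
area of its boundary curve through several integral identities on $M$,
and apply Hurwitz's inequality. Espinar uses quaternions to pass to the
Lawson cousin in $\mathbb S^3$, and multiplies its boundary curve by the
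spin lift of a rotating frame to obtain a path of least energy between
antipodal points. Both arguments lead to the following statement, and so
does ours.

\begin{maintheorem}\label{thm:B}
If $x$ is as in Theorem~\textup{\ref{thm:A}}, then it makes a constant
angle with the plane of the circle along $\partial M$, and every point of
$\partial M$ is umbilical.
\end{maintheorem}

The idea is as follows. Let the circle have radius one, let $k$ be its
normal curvature in the surface, and let $A$ be the shape operator. By
the fundamental theorem of surface theory, $M$ has a second isometric
immersion in $\R^3$, with shape operator $2H\,\Id-A$. Its boundary is a
closed curve of length $2\pi$ whose curvature $\kappa$ satisfies
\[
\kappa^2=1+4H(H-k).
\]
The flux formula says that $k$ has average $H$, so $\kappa^2$ has average
$1$. Fenchel's inequality says that $\kappa$ has average at least $1$.
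Hence $\kappa\equiv1$, and $k\equiv H$ when $H\neq0$.

\begin{remark}
The plan of fixing the energy of an auxiliary curve by the flux formula,
and so forcing equality in a sharp inequality, is taken from
\cite{Espinar,MN}. Espinar's proof is the closer to ours, and it detects
the same obstruction. If $q$ is his quaternionic developing map, our
second immersion $y$ is given up to congruence by $dy=q\,dx\,q^{-1}$, and
the unit tangent of its boundary is a Hopf projection of his antipodal
path. What is new here is the observation that the relevant energy is the
bending energy of a closed curve in $\R^3$, which can be read off from the
two fundamental forms. This removes the Lawson correspondence, the
quaternions, the change of frame and the double cover of
$\mathrm{SO}(3)$ from the argument. The integral identities and Fourier
series of \cite{MN} are not needed either.
\end{remark}

\begin{remark}
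We need $M$ to be a disk only in order to construct $y$. In positive
genus $y$ is in general defined only on the universal cover, where its
boundary curves need not close up.
\end{remark}

Section~\ref{sec:prelim} contains the notation, the flux formula and the
construction of $y$. Theorem~\ref{thm:B} is proved in
Section~\ref{sec:B}. In Section~\ref{sec:A} we deduce
Theorem~\ref{thm:A} from it by standard arguments.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We translate and rescale so that $C=x(\partial M)$ has radius one and is
centred at the origin. Let $g$ be the induced metric and $\nabla$ its
connection. Tangent vectors of $M$ are regarded as vectors of $\R^3$
through $dx$. Choose a unit normal $N$ and orient $M$ by it. Our signs are
$dN=-dx\circ A$ and $2H=\tr A$, so that $\Delta x=2HN$.

Along $\partial M$, let $t$ be the positively oriented unit tangent, so
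that $\mu=t\times N$ is the outward conormal. A prime denotes the
derivative with respect to arclength $\ell$. Then $x'=t$, $x''=-x$, and
$e=x\times t$ is a constant unit vector, normal to the plane of $C$. The
normal curvature of the boundary is
\begin{equation}\label{eq:k}
k:=\langle At,t\rangle=\langle x'',N\rangle=-\langle x,N\rangle
=\langle t\times N,x\times t\rangle=\langle\mu,e\rangle .
\end{equation}

\subsection{The flux formula}
The following is the classical balancing formula \cite{KKS} in the case
of a circle.

\begin{lemma}\label{lem:flux}
$\displaystyle\int_{\partial M}k\dd\ell=2\pi H$.
\end{lemma}

\begin{proof}
We have $\Delta x=2HN$ and $d(x\times dx)=2N\dd A_g$, where $dA_g$ is the
area form. The theorems of Green and Stokes give
\[
\int_{\partial M}\mu\dd\ell=2H\int_MN\dd A_g
=H\int_{\partial M}x\times t\dd\ell=2\pi H\,e .
\]
Take the inner product with $e$ and use \eqref{eq:k}.
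\end{proof}

\subsection{The Bonnet mate}
We use the fundamental theorem of surface theory in the following form
\cite[Chapter~VII, \S7]{KN}. Let $S$ be a smooth field of self-adjoint
endomorphisms on a simply connected Riemannian surface with Gauss
curvature $K$. If $S$ satisfies the equations of Gauss and Codazzi,
\[
\det S=K,\qquad(\nabla_US)V=(\nabla_VS)U,
\]
then $S$ is the shape operator of an isometric immersion into $\R^3$.

\begin{lemma}\label{lem:mate}
There is an isometric immersion $y\colon(M,g)\to\R^3$, smooth up to the
boundary, with shape operator $S=2H\,\Id-A$.
\end{lemma}

\begin{proof}
The eigenvalues of $S$ are those of $A$, interchanged, so
$\det S=\det A=K$. Since $H$ is constant, $\nabla S=-\nabla A$, so $S$
inherits the Codazzi equation from $A$. This gives $y$ on the interior of
$M$, with a unit normal $\nu$.

Identify $M$ with the closed unit disk of the $(u,v)$-plane. The
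Gauss--Weingarten equations form a linear first order system for
$(y,y_u,y_v,\nu)$. Its coefficients depend only on $g$ and $S$, and so are
smooth on all of $M$. Integrating the system along radii extends $y$ and
$\nu$ smoothly to $\partial M$. By continuity, the metric and the shape
operator are $g$ and $S$ there too.
\end{proof}

The immersion $y$ is classical. It is the member of the associated family
of O. Bonnet \cite{Bonnet} whose Hopf differential is opposite to that
of~$x$.

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

Let $\gamma=y|_{\partial M}$. This is a smooth closed curve in $\R^3$ with
unit speed and length $2\pi$. Let $\kappa=|\gamma''|$ be its curvature.

\begin{proposition}\label{prop:energy}
We have $\kappa^2=1+4H(H-k)$ and
$\displaystyle\int_{\partial M}\kappa^2\dd\ell=2\pi$.
\end{proposition}

\begin{proof}
The geodesic curvature $k_g$ of $\partial M$ depends only on $g$, so it is
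the same for $x$ and $y$. The normal curvature is $k$ for $x$ and
$\langle St,t\rangle=2H-k$ for $y$. Therefore
\[
1=|x''|^2=k_g^2+k^2,\qquad \kappa^2=k_g^2+(2H-k)^2 .
\]
Subtracting gives the first identity. The second follows from it by
Lemma~\ref{lem:flux}.
\end{proof}

The inequality of W. Fenchel \cite{Fenchel} states that a smooth closed
unit speed curve in $\R^3$ has total curvature at least $2\pi$. Thus
\begin{equation}\label{eq:fenchel}
\int_{\partial M}\kappa\dd\ell\ge2\pi .
\end{equation}
The curve may cross itself and $\kappa$ may vanish, as one sees from the
proof of R. Horn \cite{Horn}, which we recall. The integral is the length
of the closed curve $\gamma'$ in the unit sphere. If it were less than
$2\pi$, two points $a,b$ would divide this curve into arcs shorter than
$\pi$. The spherical distances from any point of the curve to $a$ and to
$b$ would then have sum less than $\pi$, so
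$\langle\gamma',a+b\rangle>0$ everywhere. This is impossible, since
$\int_{\partial M}\gamma'\dd\ell=0$.

\begin{proof}[End of proof of Theorem \textup{\ref{thm:B}}]
If $H=0$, the harmonic function $\langle x,e\rangle$ is zero on
$\partial M$ and hence on $M$. The surface then lies in the plane of $C$,
and we are done.

Let $H\ne0$. By Proposition~\ref{prop:energy} and \eqref{eq:fenchel},
\[
\int_{\partial M}(\kappa-1)^2\dd\ell
=4\pi-2\int_{\partial M}\kappa\dd\ell\le0 .
\]
So $\kappa\equiv1$, and Proposition~\ref{prop:energy} gives $k\equiv H$.

We finish as in \cite{MN}. By \eqref{eq:k}, $N=-Hx+ne$ along $\partial M$,
where $n=\langle N,e\rangle$. The continuous function $n$ satisfies
$n^2=1-H^2$, so it is constant. Hence $At=-N'=Ht$. The other eigenvalue of
the self-adjoint operator $A$ is $2H-H=H$, so $A=H\,\Id$ on $\partial M$.
\end{proof}

\begin{remark}
The same computation applies to a disk spanning a circle of length
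$2\pi\rho$ in the space form of curvature $c=\pm1$, provided $H^2+c>0$.
Put $h=H+\sqrt{H^2+c}$, which is not zero. Then
$\det(h\,\Id-A)=c+\det A=K$, so $h\,\Id-A$ is the shape operator of an
isometric immersion into $\R^3$ (compare \cite{Lawson}). Since
$k_g^2+k^2+c=\rho^{-2}$, the boundary of this immersion has curvature
given by
\[
\kappa^2=\rho^{-2}+2h(H-k).
\]
The average of $k$ is again $H$, by the flux formula in
\cite[\S2]{LopezSpaceForms}, so Fenchel's inequality gives $k\equiv H$.
L\'opez \cite{LopezSpaceForms} reaches this conclusion by the method of
\cite{MN}, with an additional Fourier estimate in the hyperbolic case.
This remark is not used below.
\end{remark}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{Umbilicity}
As in \cite{Nitsche,MN}, we pass from the boundary to the interior by
means of the Hopf differential. In an isothermal coordinate $z$ it is
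$Q=\varphi\,dz^2$, where $\varphi=\langle x_{zz},N\rangle$. It vanishes
exactly at the umbilical points, and it is holomorphic in the interior of
$M$ because $H$ is constant \cite{Hopf}.

Extend $g$ smoothly a little beyond $\partial M$, and take an isothermal
coordinate on a connected open neighbourhood $U$ of a boundary point. Set
$\varphi=0$ on $U\setminus M$. By Theorem~\ref{thm:B}, $\varphi$ is
continuous on $U$. It is holomorphic off the smooth curve
$U\cap\partial M$, and hence on all of $U$ by Morera's theorem. It
vanishes on the open set $U\setminus M$, so it vanishes on $U$. As the
interior of $M$ is connected, $Q\equiv0$.

Thus $A=H\,\Id$ everywhere, which means that $N+Hx$ is constant.
Consequently $x(M)$ lies in a sphere $\Sigma$ of radius $1/|H|$ if
$H\ne0$, and in a plane if $H=0$. In the latter case let $\Sigma$ be the
sphere obtained by adding a point $\infty$ to that plane.

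\subsection{Injectivity}
What remains is a standard covering argument.

\begin{proof}[End of proof of Theorem \textup{\ref{thm:A}}]
The circle $C$ bounds two closed disks in $\Sigma$. The inward conormal
$-\mu$ is tangent to $\Sigma$ and orthogonal to $C$, so by continuity it
points into the same disk at every point of $\partial M$. Call this disk
$D$, and call the other one $D'$.

Glue $D'$ to $M$ by the diffeomorphism $x\colon\partial M\to C$, obtaining
a closed connected surface $\widehat M$. Let
$F\colon\widehat M\to\Sigma$ be $x$ on $M$ and the inclusion on $D'$. Then
$F$ is a local homeomorphism. Away from the seam this holds because $x$ is
an immersion. At a point of the seam it holds because small
half-neighbourhoods in $M$ and in $D'$ are mapped homeomorphically onto
half-neighbourhoods on opposite sides of $C$.

Since $\widehat M$ is compact, $F$ is a covering map. Since $\Sigma$ is
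simply connected, $F$ is a homeomorphism. Hence $x$ is an embedding onto
$\Sigma\setminus\operatorname{int}D'=D$. If $H\ne0$, then $D$ is a
spherical cap. If $H=0$, then $D=x(M)$ does not contain $\infty$, so it is
the planar disk bounded by $C$.
\end{proof}

\end{document}
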